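\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mB}{{\mathcal B}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the order of the $H^4$ obstruction for fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note contains two main results. They concern the obstruction
$O_4\in H^4(G,\CC^*)$ to extending a fusion category $\mC$ over $\CC$
by a finite group $G$.

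1. If the Frobenius-Perron dimension $D$ of $\mC$ is an integer, then the
order of $O_4$ divides $D^2$. For arbitrary $\mC$, it divides the algebraic
integer $2D^2$.

2. For every positive integer $D$, every divisor of $D^2$ is the order of
such an obstruction for some fusion category of dimension $D$.

The class $O_4$ was introduced by Etingof, Nikshych and Ostrik \cite{ENO2}.
In the braided setting it is the obstruction to gauging a symmetry, also
called its anomaly (see \cite{CGPW}). The divisibility theorem of
\cite{ENO2} (Theorem 8.16) says that the order of $O_4$ divides $D^4$.
As far as I know, this bound had not been improved, and the best exponent
was unknown. By 1 and 2 the best exponent is $2$, and for integer $D$ the
possible orders are determined completely. I do not know whether the
factor $2$ is needed when $D$ is irrational.

As in \cite{ENO2}, the proof of 1 applies to the pentagon the determinants
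weighted by Frobenius-Perron dimensions, which are due to Etingof \cite{E}.
Substituting four regular objects into the pentagon gives $D^4$. We substitute
only two. This leaves an error term, because the dimensions of all objects
in a component of the extension may have a common prime factor. The new step
is to view the valuations of these dimensions as a metric on $G$, and to show
that the error term is supported on a single partition of $G$ into two parts.
It is then a coboundary.

The examples in 2 are pointed. They come from a $4$-cocycle which becomes
trivial on an extension of $G$, as in \cite{WWW} and in Meir's appendix to
\cite{ENO2}.

The last section applies 1 and 2 to anomalies of braided categories.

\section{The obstruction and Frobenius-Perron dimensions}

Let $\mC$ be a fusion category over $\CC$, let $D=\FPdim(\mC)$, and let $G$ be
a finite group. We recall the definition of $O_4$ from \cite{ENO2}, Section 8.
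One starts with a homomorphism $c:g\mapsto\mC_g$ from $G$ to the Brauer-Picard
group of $\mC$, and a system $M$ of bimodule equivalences
$\mC_g\boxtimes_\mC\mC_h\to\mC_{gh}$ which is associative up to isomorphism.
This gives a tensor product on the semisimple category
$\mD=\bigoplus_{g\in G}\mC_g$, and one can choose associativity isomorphisms
$a_{X,Y,Z}$ compatible with the bimodule structures. For $X,Y,Z,W$ of degrees
$g,h,k,l$, they satisfy
\begin{equation}\label{pent}
(1\otimes a_{Y,Z,W})\,a_{X,Y\otimes Z,W}\,(a_{X,Y,Z}\otimes 1)
=e^{2\pi i\nu(g,h,k,l)}\,a_{X,Y,Z\otimes W}\,a_{X\otimes Y,Z,W},
\end{equation}
where $\nu:G^4\to\CC$ is a cocycle modulo $\ZZ$. Up to a sign convention,
$O_4(c,M)$ is the class of $\nu$ in $H^4(G,\CC/\ZZ)=H^4(G,\CC^*)$. It vanishes
exactly when $(c,M)$ comes from a $G$-graded fusion category (\cite{ENO2},
Theorem 1.3). After rescaling $a$, we may assume that $\nu=0$ whenever one of
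its arguments is $1$.

Let $K=\bigoplus_g K_g$ be the Grothendieck ring of $\mD$, and let $S_g$ be the
basis of $K_g$ formed by the simple objects.

\begin{proposition}\label{fp}
There is a ring homomorphism $d:K\to\RR$, whose values on simple objects are
positive algebraic integers, with the following properties.

1) The regular objects $R_g=\sum_{X\in S_g}d(X)X$ satisfy $d(R_g)=D$. For
$X\in K_g$ one has $XR_h=d(X)R_{gh}$ and $R_hX=d(X)R_{hg}$.

2) The groups $I_g=d(K_g)$ satisfy $1\in I_1$, $I_{g^{-1}}=I_g$ and
$I_gI_h\subset I_{gh}$.

3) If $D\in\ZZ$, the objects $X,Y,Z$ are simple, and $Z$ occurs in
$X\otimes Y$, then $d(Z)\in\QQ\, d(X)d(Y)$.
\end{proposition}

\begin{proof}
Every class in $H^4(G,\CC^*)$ pulls back to zero under some surjection of
finite groups $\widetilde G\to G$ (see \cite{WWW,T}). For such a surjection,
the pullback of $(c,M)$ comes from a $\widetilde G$-graded fusion category of
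dimension $|\widetilde G|D$. Its components are copies of the categories
$\mC_g$, with the same products as in $\mD$. Let $d$ be its Frobenius-Perron
dimension.

In this fusion category, 1) follows by taking homogeneous components of the
identities $XR=RX=d(X)R$ for the full regular object $R$, and 2) follows from
$d(X^*)=d(X)$. If $D\in\ZZ$, then $d(X)^2\in\ZZ$ for all simple $X$
(\cite{ENO1}, Proposition 8.27). So 3) follows from the linear independence
over $\QQ$ of the square roots of square-free integers.

Finally, on each copy of $\mC_g$ the function $d$ is the Frobenius-Perron
eigenvector for the action of $\mC$, normalized by $d(R_g)=D$. Hence it is the
same on all copies, and descends to $K$.
\end{proof}

\section{Determinant of the associator}

Let $F$ be the number field generated by the values of $d$, and put
$V=F\otimes_\QQ\CC$. We regard $V$ as a vector space over $F$, and identify $F$
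with $F\otimes1\subset V$. The function $1\otimes\nu$ will again be denoted
by $\nu$. For a trilinear map $\phi:K^3\to V$, set
\begin{multline*}
\delta\phi(X,Y,Z,W)=d(X)\phi(Y,Z,W)-\phi(XY,Z,W)+\phi(X,YZ,W)\\
-\phi(X,Y,ZW)+d(W)\phi(X,Y,Z).
\end{multline*}
Let $\eps=1$ if $D\in\ZZ$, and $\eps=2$ otherwise.

\begin{proposition}\label{det}
There is a trilinear map $\phi:K^3\to V$ such that for all $X,Y,Z,W\in K$ of
degrees $g,h,k,l$, the element
\begin{equation}\label{psi}
\psi(X,Y,Z,W):=\delta\phi(X,Y,Z,W)-\eps\, d(X)d(Y)d(Z)d(W)\,\nu(g,h,k,l)
\end{equation}
belongs to $I_{ghkl}\subset F$.
\end{proposition}

\begin{proof}
We first treat the case $\eps=2$. Choose a basis of $\Hom(T,X\otimes Y)$ for
all simple $T,X,Y$. For every bracketed product of simple objects, this gives
an unordered basis of the space of morphisms from $T$ to that product. So the
map
$$
\Hom(T,(X\otimes Y)\otimes Z)\to\Hom(T,X\otimes(Y\otimes Z))
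$$
induced by $a_{X,Y,Z}$ has a determinant defined up to sign. Write its square
as $e^{2\pi i\lambda_T(X,Y,Z)}$, with $\lambda_T=0$ if the spaces are zero.
Extend $\lambda_T$ trilinearly, and put $\phi=\sum_Td(T)\otimes\lambda_T$.

Apply $\Hom(T,-)$ to (\ref{pent}), for simple $X,Y,Z,W$. In our bases each of
the five maps is block diagonal, with blocks of the kind just considered.
Taking squares of determinants, we obtain modulo $\ZZ$
\begin{multline*}
\sum_U[XU:T]\lambda_U(Y,Z,W)+\lambda_T(X,YZ,W)+\sum_U[UW:T]\lambda_U(X,Y,Z)\\
\equiv2[XYZW:T]\,\nu(g,h,k,l)+\lambda_T(X,Y,ZW)+\lambda_T(XY,Z,W).
\end{multline*}
Here $U$ runs over the simple objects, and square brackets denote
multiplicities. Tensoring with $d(T)$ and summing over $T\in S_{ghkl}$ gives
the statement.

Now let $D\in\ZZ$. In this case we keep track of the signs. Assign to
$X\in S_g$ the degree $(g,d(X))\in G\times(\RR_{>0}/\QQ_{>0})$. By Proposition
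\ref{fp}(3), these degrees form a finite group $\Gamma$, and
$\mD=\bigoplus_{\gamma\in\Gamma}\mD_\gamma$ is a grading. The dimensions of the
objects of $\mD_\gamma$ generate a cyclic group $t_\gamma\ZZ$ with
$t_\gamma>0$. If $\gamma$ lies over $g$, then $t_\gamma\in I_g$. The numbers
$m(\gamma,\gamma')=t_\gamma t_{\gamma'}/t_{\gamma\gamma'}$ are positive
integers, and they form a $2$-cocycle.

For a positive integer $m=\prod_pp^{v_p(m)}$, let
$U(m)=\bigotimes_p(\CC^p)^{\otimes v_p(m)}$. We identify $U(m)\otimes U(m')$
with $U(mm')$ by placing, for each prime $p$, the factors of $U(m)$ before
those of $U(m')$. This identification is associative. Since $\mD$ is
semisimple, we can choose a linear functor $L$ from $\mD$ to vector spaces,
with $\dim L(X)=d(X)/t_\gamma$ for $X\in\mD_\gamma$, and functorial
isomorphisms
$$
J:L(X\otimes Y)\to L(X)\otimes L(Y)\otimes U(m(\gamma,\gamma')),\qquad
X\in\mD_\gamma,\ Y\in\mD_{\gamma'}.
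$$
When we apply $J$ repeatedly to a longer product, we list the factors $U(m)$ in
the order in which the multiplications are performed.

Let $X,Y,Z,W$ have degrees $\gamma_1,\gamma_2,\gamma_3,\gamma_4$. Then
$L(a_{X,Y,Z})$ becomes a functorial automorphism $\Phi(X,Y,Z)$ of
$$
L(X)\otimes L(Y)\otimes L(Z)\otimes
U(t_{\gamma_1}t_{\gamma_2}t_{\gamma_3}/t_{\gamma_1\gamma_2\gamma_3}).
$$
Hence $\det\Phi=e^{2\pi i\lambda}$ for a trilinear map $\lambda:K^3\to\CC$. Put
$\phi_0(X,Y,Z)=t_{\gamma_1\gamma_2\gamma_3}\otimes\lambda(X,Y,Z)$.

Let $t=t_{\gamma_1\gamma_2\gamma_3\gamma_4}$. The three multiplications in
$X\otimes Y\otimes Z\otimes W$ can be performed in six orders. Each order
identifies $L$ of the resulting object with one and the same space $E$, of
dimension $N=d(X)d(Y)d(Z)d(W)/t$. Under these identifications
$a_{X,Y,Z}\otimes1$ becomes the tensor product of $\Phi(X,Y,Z)$ with an
identity map of size $d(W)t_{\gamma_1\gamma_2\gamma_3}/t$, and similarly for
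$1\otimes a_{Y,Z,W}$. The other three maps in (\ref{pent}) become conjugates of
$\Phi(X,Y\otimes Z,W)$, $\Phi(X,Y,Z\otimes W)$ and $\Phi(X\otimes Y,Z,W)$,
provided that the product appearing in the argument is performed first.

Thus the object $(X\otimes Y)\otimes(Z\otimes W)$ is used with two different
orders, and (\ref{pent}) acquires a sixth map, a permutation of the tensor
factors of $E$. For each $p$, it involves
$v_p(m(\gamma_1,\gamma_2))\,v_p(m(\gamma_3,\gamma_4))$ transpositions of two
factors $\CC^p$. The $(-1)$-eigenspace of such a transposition has dimension
$N(p-1)/2p$. So the sixth map has determinant $e^{2\pi iN\kappa}=\pm1$, where
$$
\kappa(\gamma_1,\gamma_2,\gamma_3,\gamma_4)
=\sum_p\frac{p-1}{4p}\,v_p(m(\gamma_1,\gamma_2))\,v_p(m(\gamma_3,\gamma_4)).
$$
Taking logarithms of determinants in (\ref{pent}) and tensoring with $t$, we get
$$
\delta\phi_0(X,Y,Z,W)\equiv d(X)d(Y)d(Z)d(W)(\nu+\kappa)\pmod{t\ZZ}.
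$$
Now $\kappa$ is a linear combination of cup squares of $2$-cocycles, so it is a
$\QQ$-valued $4$-cocycle on the finite group $\Gamma$. It is therefore the
coboundary of some $\beta:\Gamma^3\to\QQ$. The map
$\phi(X,Y,Z)=\phi_0(X,Y,Z)-d(X)d(Y)d(Z)\beta(\gamma_1,\gamma_2,\gamma_3)$ has
the required property with $\eps=1$.
\end{proof}

\section{Bilinear forms on cycles of a metric space}

Let $S$ be a set with a metric, written $|ab|$. Distinct points are allowed to
be at distance zero. An $n$-chain is an element of $\ZZ[S^{n+1}]$, and
$\partial$ is the usual simplicial boundary. We write
$$
T(a,b,c)=\partial(a,b,c)=(b,c)-(a,c)+(a,b).
$$
Given an equivalence relation $\sim$ on $S$, we call a sequence of points
{\it alternating} if no two consecutive terms are equivalent.

\begin{proposition}\label{cut}
Let $Q$ be a bilinear form on the group of $1$-cycles, with values in an
abelian group $A$, and put
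$P(s_0,\dots,s_4)=Q(T(s_0,s_1,s_2),T(s_2,s_3,s_4))$. Suppose that
$P(s_0,\dots,s_4)=0$ whenever
\begin{equation}\label{ineq}
|s_0s_1|+|s_3s_4|\le|s_0s_2|+|s_2s_4|+|s_1s_3|.
\end{equation}
Write $a\sim b$ if $P(a,b,a,b,a)=0$. Then $\sim$ is an equivalence relation
with at most two classes. Moreover, there is $\xi\in A$ such that $P=\xi$ on
alternating sequences, and $P=0$ on all others.
\end{proposition}

For $S'\subset S$, let $\Lambda(S')\subset\ZZ[S']$ be the subgroup of elements
whose coefficients add up to zero. We call a $4$-linear form
$B:\Lambda(S)^4\to A$ {\it admissible} if
$$
B(b-a,c-b,a-c,u)=B(u,b-a,c-b,a-c)=0
$$
for all $a,b,c\in S$ and $u\in\Lambda(S)$. For a base point $o\in S$, put
$y_i=i-o$ and $B_{ijkl}=B(y_i,y_j,y_k,y_l)$.

\begin{lemma}\label{adm}
Let $B$ be admissible. Then $B_{ijkl}$ is invariant under even permutations of
the four places. If some index is repeated, then $B_{ijkl}$ depends only on the
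set $\{i,j,k,l\}$.
\end{lemma}

\begin{proof}
Fix $u$, and let $b_{ijk}=B(y_i,y_j,y_k,u)$. Admissibility for the triples
$(o,i,j)$, $(i,o,j)$ and $(i,j,o)$ gives $b_{iij}=b_{ijj}=b_{iji}=b_{jji}$.
Exchanging $i$ and $j$, we see that all six values with index set $\{i,j\}$
coincide. The triple $(i,j,k)$ gives
$$
b_{jki}-b_{ijk}+(b_{jjk}-b_{jkk})+(b_{iji}-b_{jji})+(b_{ikk}-b_{iki})=0,
$$
so $b_{jki}=b_{ijk}$. Thus $B_{ijkl}$ is invariant under cyclic permutations of
the first three places, and likewise of the last three. These generate the
alternating group. If an index is repeated, it follows that $B_{ijkl}$ is
invariant under all permutations. Together with $B_{iijl}=B_{ijjl}$, this gives
the second statement.
\end{proof}

We denote the values with a repeated index by $B_o(i)$, $B_o(i,j)$ and
$B_o(i,j,k)$, according to the index set.

\begin{proof}[Proof of Proposition \ref{cut}]
Let $a\in S$. Every $1$-cycle $\sum n_{kl}(k,l)$ equals both
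$\sum n_{kl}T(a,k,l)$ and $\sum n_{kl}T(k,l,a)$. The sequences $(a,a,a,k,l)$
and $(k,l,a,a,a)$ satisfy (\ref{ineq}). Hence the loop $(a,a)=T(a,a,a)$ lies in
the left and right kernels of $Q$. For $x,y\in\Lambda(S)$ the chain
$x\otimes y\in\ZZ[S^2]$ is a cycle, and $(b-a)\otimes(c-b)=T(a,b,c)-(b,b)$. So
the form $B(x,y,z,u)=Q(x\otimes y,z\otimes u)$ satisfies
\begin{equation}\label{PB}
P(s_0,\dots,s_4)=B(s_1-s_0,\,s_2-s_1,\,s_3-s_2,\,s_4-s_3).
\end{equation}
By the triangle inequality, the sequences $(a,b,c,a,l)$ and $(l,a,b,c,a)$
satisfy (\ref{ineq}). Since the elements $l-a$ span $\Lambda(S)$, the form $B$
is admissible.

Put $n(a,b)=P(a,b,a,b,a)=B_a(b)=B_b(a)$. For distinct $a,b,c$, write the last
argument of $B(b-a,b-a,b-a,b-a)$ as $(c-a)+(b-c)$. This gives
$$
n(a,b)=B_a(b,c)+B_b(a,c).
$$
Also $B_a(b,c)=P(b,a,c,a,b)$, which vanishes if $|ab|\le|bc|$. So if $ab$ is a
shortest side of the triangle $abc$, then $B_a(b,c)=B_b(a,c)=0$, and
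\begin{equation}\label{tri}
n(a,b)=0,\qquad n(c,a)=B_c(a,b)=n(c,b).
\end{equation}
Thus on every triangle $n$ vanishes on one side and takes equal values on the
other two. It follows that $\sim$ is an equivalence relation with at most two
classes, and that $n$ has a constant value $\xi$ on pairs of inequivalent
points. If there is only one class, we put $\xi=0$.

Let $f:\ZZ[S]\to\ZZ$ be the linear extension of the indicator function of one
class. The form $f(x)f(y)f(z)f(u)\xi$ is admissible. The function attached to
it by (\ref{PB}) is $\xi$ on alternating sequences and $0$ on the others. Let
$B'$ be $B$ minus this form, and let $P'$ be attached to $B'$. Then $B'$ is
admissible, and
\begin{equation}\label{van}
P'=0\ \text{on sequences which satisfy (\ref{ineq}) and are not alternating.}
\end{equation}
We must show that $P'=0$. It suffices to show that $B'$ vanishes on
$\Lambda(S')^4$ whenever $|S'|\le5$, and we do this by induction on $|S'|$. For
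$|S'|\le2$ it holds by the choice of $\xi$. Let $|S'|\ge3$, and let $o,i$ be a
closest pair of distinct points of $S'$. By (\ref{tri}) we have $o\sim i$. We
take $o$ as the base point, and use Lemma \ref{adm} and the induction
hypothesis.

1) $S'=\{o,i,j\}$. The only value left is $B'_o(i,j)=P'(i,o,j,o,i)$. It
vanishes by (\ref{van}), since $|oi|\le|ij|$.

2) $S'=\{o,i,j,k\}$. The only value left is $B'_o(i,j,k)$, and
$$
P'(o,i,k,j,o)=B'(y_i,\,y_k-y_i,\,y_j-y_k,\,-y_j)=-B'_o(i,j,k).
$$
It vanishes by (\ref{van}), since $|oi|+|jo|\le2|oi|+|ij|\le2|ok|+|ij|$.

3) $S'=\{o,i,j,k,l\}$, where $kl$ is a shortest side of the triangle $jkl$. The
only values left are $B'_{ijkl}=P'(o,i,j,k,l)$ and $B'_{ijlk}=P'(o,i,j,l,k)$.
They vanish by (\ref{van}), since $|oi|\le|oj|$ and
$|kl|\le\min(|jk|,|jl|)$.
\end{proof}

\section{Refinement of the divisibility theorem}

\begin{theorem}\label{main}
Let $r$ be the order of $O_4(c,M)$. Then $2D^2/r$ is an algebraic integer. If
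$D$ is an integer, then $r$ divides $D^2$.
\end{theorem}

\begin{proof}
Let $\mO$ be the localization of the ring of integers of $F$ at a nonzero prime
ideal, and let $v$ be its valuation. It suffices to show that
$\eps D^2\in r\mO$ for every such $\mO$. We have
$V/\mO=\mO\otimes_\ZZ(\CC/\ZZ)$. Since $\mO$ is flat over $\ZZ$,
$$
H^4(G,V/\mO)=\mO\otimes_\ZZ H^4(G,\CC/\ZZ),
$$
and the class of $\nu$ generates a submodule isomorphic to $\mO/r\mO$. So we
have to show that $\eps D^2\nu$ is a coboundary with values in $V/\mO$.

We use homogeneous cochains, that is, functions on $G^{n+1}$ invariant under
left translations, and extend them linearly to chains. Then $\nu$ vanishes on
sequences with two equal consecutive terms. It takes integer values on
$4$-cycles, since these are boundaries. Concatenation of chains will be denoted
by $*$.

For $i,j\in G$, let $|ij|$ be the smallest value of $v$ on $I_{i^{-1}j}$. By
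Proposition \ref{fp}(2), this is a metric on $G$. For each $g$, choose
$X_g\in S_g$ for which $v(d(X_g))$ is smallest. Define elements of
$F\otimes K$ by
$$
x_{ij}=X_g/d(X_g),\qquad e_{ij}=R_g/D,\qquad\text{where } g=i^{-1}j.
$$
They have dimension $1$, and $x_{ij}e_{jk}=e_{ij}x_{jk}=e_{ik}$. Extend the maps
$\phi,\psi$ of Proposition \ref{det} multilinearly over $F$, and put
$$
q(i,j;k,l)=\phi(x_{ij},e_{jk},x_{kl}),\qquad
\Psi_m(i,j;k,l)=D^2\psi(x_{ij},e_{jk},x_{kl},e_{lm}).
$$
We regard $q$ and $\Psi_m$ as bilinear forms on $1$-chains. The coefficient of
$x_{ij}$ has valuation $-|ij|$, and the coefficients of $De_{jk}$ have
valuation at least $|jk|$. So by Proposition \ref{det}, $\Psi_m(i,j;k,l)$ lies
in $F$, and
\begin{equation}\label{val}
v(\Psi_m(i,j;k,l))\ge|jk|+|lm|+|mi|-|ij|-|kl|.
\end{equation}

On the other hand, by (\ref{psi}),
\begin{align*}
D^{-2}\Psi_m(i,j;k,l)={}&\phi(e_{jk},x_{kl},e_{lm})-\phi(e_{ik},x_{kl},e_{lm})\\
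&+\phi(x_{ij},e_{jl},e_{lm})-\phi(x_{ij},e_{jk},e_{km})\\
&+q(i,j;k,l)-\eps\nu(i,j,k,l,m).
\end{align*}
The first line adds up to zero over any cycle in the variables $(i,j)$, and the
second over any cycle in $(k,l)$. Hence for $1$-cycles $\tau,\tau'$,
$$
\Psi_m(\tau,\tau')=D^2\big(q(\tau,\tau')-\eps\nu(\tau*\tau'*m)\big).
$$
The boundary of $\tau*\tau'*m$ is $\tau*\tau'$. So modulo $\mO$ we may replace
$\tau*\tau'*m$ by any $4$-chain with this boundary. In particular, the class
$Q(\tau,\tau')\in V/\mO$ of $\Psi_m(\tau,\tau')$ does not depend on $m$, and $Q$
is $G$-invariant. Let $P$ be attached to $Q$ as in Proposition \ref{cut}.

Let us compute $P(s_0,\dots,s_4)$. Write $T_{abc}$ for $T(s_a,s_b,s_c)$. The
chain
$$
(s_0,s_1,s_2)*T_{234}
=(s_0,s_1,s_2,s_3,s_4)-(s_0,s_1,s_2,s_2,s_4)+(s_0,s_1,s_2,s_2,s_3)
$$
has boundary $T_{012}*T_{234}$, and the value of $\nu$ on it is
$\nu(s_0,\dots,s_4)$. Next, consider the invariant $3$-cochain
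$u(s_0,\dots,s_3)=q(T_{012},(s_2,s_3))$. Since
$T_{123}-T_{023}+T_{013}=T_{012}$, its coboundary is
$$
\delta u(s_0,\dots,s_4)=q\big(T_{012},(s_3,s_4)-(s_2,s_4)+(s_2,s_3)\big)
=q(T_{012},T_{234}).
$$
Therefore
$$
P=D^2\delta u-\eps D^2\nu\quad\text{in } V/\mO,
$$
and it remains to show that $P$ is a coboundary.

We check the hypothesis of Proposition \ref{cut} by taking $m=s_2$. Then
$P(s_0,\dots,s_4)$ is the class of a sum of nine terms $\pm\Psi_m(i,j;k,l)$. In
eight of them $j=m$ or $k=m$. For these, the right side of (\ref{val}) is
nonnegative by the triangle inequality. The ninth term is
$\Psi_{s_2}(s_0,s_1;s_3,s_4)$, and for it the right side of (\ref{val}) is
nonnegative exactly when (\ref{ineq}) holds. So (\ref{ineq}) implies
$P(s_0,\dots,s_4)=0$.

By Proposition \ref{cut}, there is an equivalence relation on $G$ with at most
two classes, such that $P$ equals a constant $\xi$ on alternating sequences and
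vanishes on the others. The relation is $G$-invariant, because $P$ is. Choose
$\eta\in V/\mO$ with $2\eta=\xi$. Let $b$ be the invariant $3$-cochain equal to
$\eta$ on alternating sequences and to $0$ on the others.

If $(s_0,\dots,s_4)$ is alternating, then its alternating faces are those
omitting $s_0$ and $s_4$, so $\delta b=2\eta$ on it. If $s_t\sim s_{t+1}$ for
exactly one $t$, then its alternating faces are those omitting $s_t$ and
$s_{t+1}$, and they cancel. If there are at least two such $t$, then no face is
alternating. Thus $P=\delta b$, and the theorem follows.
\end{proof}

{\bf Remark.} The factor $2$ comes only from the signs which were discarded in
the first half of the proof of Proposition \ref{det}. It can also be omitted if
$D$ has odd norm, since then $r$ is odd by \cite{ENO2}, Theorem 8.16.

\section{Sharpness of the bound}

\begin{theorem}\label{sharp}
Let $n,r$ be positive integers. There exist a fusion category of
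Frobenius-Perron dimension $n$, a finite group $G$ and a pair $(c,M)$ with
$O_4(c,M)$ of order $r$ if and only if $r$ divides $n^2$.
\end{theorem}

\begin{lemma}\label{zeta}
There exist a finite group $G$ and a class $\zeta\in H^2(G,\ZZ/n^2)$ such that
$(\zeta\cup\zeta)/n^2\in H^4(G,\CC/\ZZ)$ has order $n^2$.
\end{lemma}

\begin{proof}
The mapping class group of a surface of genus $3$ with one boundary component
is perfect (see \cite{FM}, Section 5.1). So the Dehn twist about the boundary
is a product of $h\ge1$ commutators. This relation defines an oriented bundle
$\Sigma$ of closed surfaces of genus $3$ over a closed surface of genus $h$,
with a section of self-intersection $\pm1$ (see \cite{BKM}). Let
$\zeta_0\in H^2(\Sigma,\ZZ/n^2)$ be Poincar\'e dual to this section.

The $4$-manifold $\Sigma$ is aspherical, and $\pi_1(\Sigma)$ is an extension of
a surface group by a surface group. Such a group is good in the sense of Serre:
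it has the same cohomology with finite coefficients as its profinite completion
(\cite{Se}, Chapter I, \S2.6, and \cite{GJZ}, Section 3). Hence $\zeta_0$ is
the pullback of a class $\zeta\in H^2(G,\ZZ/n^2)$, for some finite quotient $G$
of $\pi_1(\Sigma)$. The class $(\zeta\cup\zeta)/n^2$ is killed by $n^2$, and its
value on the image of $[\Sigma]$ is $\pm1/n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The condition is necessary by Theorem \ref{main}. Conversely, let $r$ divide
$n^2$, and take $G,\zeta$ from Lemma \ref{zeta}. Represent $\zeta$ by a
normalized inhomogeneous cochain $\zeta:G^2\to\ZZ$, so that
$\delta\zeta=n^2\zeta'$ with $\zeta'$ integral. Let $\widetilde G$ be the set
$\ZZ/n\times G$ with the group law $(s,g)(t,h)=(s+t-\zeta(g,h),gh)$. Let
$\alpha:\widetilde G\to\{0,\dots,n-1\}$ be the first coordinate. On
$\widetilde G$ we have $\delta\alpha=\zeta-n\sigma$ for an integral $2$-cochain
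$\sigma$, and hence $\delta\sigma=n\zeta'$. The normalized $3$-cochain
$\omega=\zeta\cup\alpha+n\,\alpha\cup\sigma$ satisfies
$$
\delta\omega=n^2\zeta'\cup\alpha+\zeta\cup(\zeta-n\sigma)
+n(\zeta-n\sigma)\cup\sigma-n^2\alpha\cup\zeta'
\equiv\zeta\cup\zeta\pmod{n^2}.
$$

Let $\mD$ be the category of $\widetilde G$-graded vector spaces, graded by $G$,
with associativity isomorphisms $e^{2\pi i\omega/r}$. It satisfies (\ref{pent})
with $\nu=(\zeta\cup\zeta)/r$. In particular, the pentagon commutes whenever
one of the four objects has degree $1\in G$. So the trivial component $\mC$ is
a pointed fusion category of dimension $n$, and the other components are
$\mC$-bimodule categories. They are free of rank one on both sides, hence
invertible. The tensor product gives bimodule equivalences
$\mC_g\boxtimes_\mC\mC_h\to\mC_{gh}$, and the associativity isomorphisms are
compatible with the bimodule structures. This defines a pair $(c,M)$ whose
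obstruction is the class of $(\zeta\cup\zeta)/r$. By Lemma \ref{zeta}, it has
order $r$.
\end{proof}

{\bf Remark.} For odd $n$ one can replace $\Sigma$ by the $4$-torus. Then
$G=(\ZZ/n^2)^4$ and $\zeta=z_1\cup z_2+z_3\cup z_4$, where the $z_i$ are the
coordinates.

\section{Anomaly of a braided category}

Let $\mB$ be a nondegenerate braided fusion category, with an action of a
finite group $G$ by braided autoequivalences. By \cite{ENO2}, Theorems 5.2 and
7.12, the action corresponds to a system of invertible $\mB$-module categories
indexed by $G$, with products associative up to isomorphism. The defect of the
pentagon is a class in $H^4(G,\CC^*)$, which vanishes exactly when the action
comes from a $G$-crossed braided extension of $\mB$. We call this class the
{\it anomaly} of the action.

\begin{corollary}
1) Let $\mB'$ be a braided fusion category such that $\mB\boxtimes\mB'$ is the
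Drinfeld center of a fusion category. Then the order of the anomaly divides
$2\,\FPdim(\mB)\,\FPdim(\mB')$.

2) For a positive integer $n$, the orders of the anomalies of Drinfeld centers
of dimension $n^2$ are exactly the divisors of $n^2$.
\end{corollary}

\begin{proof}
Let $\mB\boxtimes\mB'=Z(\mC)$, so that
$\FPdim(\mC)^2=\FPdim(\mB)\,\FPdim(\mB')$. Let $G$ act trivially on $\mB'$.
Taking the product with $\mB'$ does not change the defect of the pentagon, so
the action on $Z(\mC)$ has the same anomaly as the action on $\mB$. By
\cite{Gr}, the monoidal $2$-category of $Z(\mC)$-module categories is
equivalent to that of $\mC$-bimodule categories. Hence the anomalies of actions
on $Z(\mC)$ are exactly the classes $O_4(c,M)$ for $\mC$. Now 1) follows from
Theorem \ref{main}, and 2) from Theorem \ref{sharp}.
\end{proof}

{\bf Remark.} One may always take for $\mB'$ the category $\mB$ with the
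reverse braiding. If $\mB$ is itself a center, one may take the category of
vector spaces, and the bound is then linear in $\FPdim(\mB)$.

\end{document}
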